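\documentclass[prl,twocolumn,twoside,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Determining Planar Disorder in Close-Packed Structures from
X-Ray Diffraction:\\ Beyond Memory Length Three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that recovering planar disorder in close-packed structures (CPSs)
from diffraction has generically finite ambiguity at every memory length $r$,
and we show how to remove that ambiguity. For almost every stacking process
of order $r$, the spectrum requires $2^r$ states and admits only finitely many
$\epsilon$-machines of that size. Among those of order $r$, the entropy rate
selects one, up to reading the stack backwards. For equilibrium stackings,
spectra at two temperatures do the same, and so determine the entire many-body
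stacking energy. At $r=3$ one spectrum suffices, and we give the solution in
closed form. A bound on the memory is necessary: every order-$r$ process with
no forbidden transitions shares its spectrum with a continuum of processes of
order at most $2r+5$.
\end{abstract}

\maketitle

The properties of a solid depend on how many atoms are arranged together,
whereas X-ray diffraction records them only two at a time. For a disordered
solid the gap can be wide: structures ranging from deterministic to completely
random may scatter identically~\cite{BG09}. Any structure inferred from diffuse
scattering therefore rests on a class of models, and one needs to know whether
the data can tell the members of that class apart. We address this question for
planar disorder, in which perfect layers are stacked imperfectly, as they are
in the {\em polytypes} of ZnS and SiC~\cite{SK94}.

In a close-packed structure (CPS) each {\em modular layer} (ML) has one of three
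orientations. The H\"{a}gg notation writes $1$ for a cyclic step between
neighboring MLs and $0$ for an anticyclic one, so that a specimen is described
by a stationary {\em stacking process} on $\A=\{0,1\}$, with sequence
probabilities $p(\omega)$. Let $\sigma(\omega)$ be the number of $1$s in $\omega$
minus the number of $0$s, and let $\zeta=\exp(2\pi i/3)$. The correlation
factors (CFs) $Q_c(n)$, $Q_a(n)$, and $Q_s(n)$ are the probabilities that MLs
$n$ apart are related cyclically, related anticyclically, or the same. They
combine into
\begin{equation}
\gamma(n)=Q_s+\zeta Q_c+\bar\zeta Q_a
 =\sum_{\omega\in\A^n}p(\omega)\,\zeta^{\sigma(\omega)} ~.
\label{eq:gamma}
\end{equation}
For identical, evenly spaced MLs the $\gamma(n)$ are the Fourier coefficients of
the corrected spectrum along the $10.l$ row~\cite{VCC13}. {\em Reversal}, which
reads each $\omega$ backwards, leaves them unchanged, although at long enough
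range it changes almost every process~\cite{HHK18}. Uniqueness up to reversal is
thus the most one can ask.

The forward problem has been studied since the 1940s. Matrix methods and
characteristic equations give the spectrum of a Markov
stacking~\cite{HT42,J49,KK65}, and they extend to every hidden Markov model
(HMM)~\cite{RVC15}. For the inverse problem, Varn, Canright, and
Crutchfield~\cite{VCC02,VCC13} replaced the fitting of postulated faults by
reconstruction of the {\em $\epsilon$-machine}, the minimal model whose next
state is fixed by the current state and symbol~\cite{CY89}. They related CFs to
the sequence probabilities of an order-$r$ Markov process, solved the resulting
equations analytically for $r\le2$ and numerically for $r=3$, and applied them
to ZnS. Later work found distinct stacking models with a common
spectrum~\cite{RC21,S24}, including an infinite family in Ref.~\cite{RC21}.
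Uniqueness theorems are available for pair potentials~\cite{H74} and for
$\epsilon$-machines whose sequence probabilities are given~\cite{W26}. Neither
covers a general many-body process seen only through its CFs.

Three questions remain. First, counting equations does not show that they are
independent, and we know of no proof that the spectrum constrains all $2^r$
parameters at general $r$. Second, nonlinear equations may have several
solutions, and one needs a measurement or principle that separates them. Third,
the known degenerate examples do not say whether degeneracy is exceptional or
affects every specimen.

In this Letter, we answer these questions for exact data. Fix $r\ge3$ and put
$N=2^r$. An order-$r$ process is specified by the probabilities
$q_v=p(1|v)$, $v\in\A^r$. ``Almost every'' refers to volume in the cube
$q\in(0,1)^N$. We prove the following.

{\em (i) For almost every $q$, no HMM with fewer than $N$ states reproduces the
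spectrum. The matrix $[\gamma(i+j)]_{i,j\ge0}$ has rank $N$, and the CFs with
$n<2N$ fix all the others.}

{\em (ii) For almost every $q$, only finitely many $\epsilon$-machines with at
most $N$ recurrent states reproduce the spectrum.}

{\em (iii) For almost every $q$, two order-$r$ processes that reproduce the
spectrum and have equal entropy rates are identical or are reversals of each
other.}

{\em (iv) Let the stacking be in equilibrium under the energy
$\sum_iE(s_i\cdots s_{i+r})$, where $E$ is any temperature-independent function
of $r+1$ symbols. For all but finitely many ratios $\alpha=T_1/T_2$, including
every irrational ratio, the spectra at $T_1$ and $T_2$ determine almost every
$E$ within this class, up to reversal, a constant, and terms that telescope in
the sum.}

The proof has three parts. In the first, we extract a polynomial from the CFs
and show that it is sensitive to every parameter. The states $v\in\A^r$ and the
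edges $e=vs\in\A^{r+1}$ form the de Bruijn graph. Give $e$ its transition
probability $t_e=p(s|v)$, and let $M$ be the $N\times N$ matrix with entries
$t_e\zeta^{\sigma(s)}$. Then $\gamma(n)=\pi M^n\mathbf{1}$, where $\pi$ is the
stationary distribution. Any HMM gives a formula of the same form, with a matrix
of its own size~\cite{RVC15}. Write
\begin{equation}
D(z)=\det(I-zM)=1+d_1z+\cdots+d_Nz^N ~.
\end{equation}
By the Cayley--Hamilton theorem,
\begin{equation}
\gamma(n)+\sum_{k=1}^Nd_k\,\gamma(n-k)=0~,\qquad n\ge N ~.
\label{eq:rec}
\end{equation}
As in Prony's method, the equations with $n<2N$ determine $D$ whenever
$\Gamma=[\gamma(i+j)]_{0\le i,j<N}$ is invertible. We must show that
$\det\Gamma$ is not identically zero and that the map $q\mapsto D$ has real rank
$N$ somewhere.

Both follow from faulting one well-chosen crystal. Recall that $D$ is a sum over
collections of disjoint {\em simple cycles} (SCs) of the graph. An SC $c$ of
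length $|c|$ contributes the factor
$-\zeta^{\sigma(c)}z^{|c|}\prod_{e\in c}t_e$. Regard the states as vectors
modulo $2$, and let $v\to Rv$ be a maximal-length linear shift
register~\cite{G67}. It visits all $N-1$ nonzero states in one cycle, emitting
$N/2$ ones and $N/2-1$ zeros. This cycle is our parent crystal. For $v\ne0$ let
$\phi_v$ be the probability of the other transition, the fault $v\to Rv+g$ with
$g=0^{r-1}1$. Let $\phi_0$ be the probability of the loop at $0^r$. The $\phi_v$
are coordinates on the cube, and $D=1-\zeta z^{N-1}$ at $\phi=0$.

A fault at $v\ne0$, followed by unfaulted steps, closes one SC $c_v$. These SCs
all have different lengths, by the argument Golomb used to construct
shift-register cycles of every length~\cite{G67}. Indeed, a fault landing on
$y\ne0$ closes a cycle of length $\ell\le N-1$ exactly when $(R^\ell+I)y=g$. This
is impossible for $\ell=N-1$. For each $1\le\ell\le N-2$ it has exactly one
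solution, because $R^\ell$ fixes no nonzero vector. The case $\ell=1$ is the loop
at $1^r$. The one remaining fault leads from $10^{r-1}$ through $0^r$ and closes
a cycle of length $N$ with $\sigma=0$. At $\phi=0$ we therefore have
\begin{align}
\partial D/\partial\phi_v&=\zeta z^{N-1}-\zeta^{\sigma(c_v)}z^{|c_v|}~,
 \qquad v\ne0~,\nonumber\\
\partial D/\partial\phi_0&=z^N-\bar\zeta z ~.
\end{align}
Suppose a real combination of these $N$ polynomials vanishes. The powers
$z^2,\ldots,z^{N-2}$ eliminate all but three terms. The power $z$ eliminates the
two loops, since $\zeta$ and $\bar\zeta$ are independent over the reals, and then
$z^N$ eliminates the last term. The rank is thus $N$ at $\phi=0$. Since $D$ is
polynomial in $q$, the rank is $N$ outside a proper algebraic set.

Next set $\phi_{10^{r-1}}=1$ and $\phi_{1^r}=\tau$, with no other faults. Then
\begin{equation}
D=(1-z^N)+\tau z\,(z^{N-1}-\zeta) ~.
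\end{equation}
The two terms have no common root in $z$: such a root would equal $\bar\zeta$,
and $3$ does not divide $N$. Being linear in $\tau$, $D$ is therefore irreducible
over $\mathbb{C}(\tau)$, and so is the characteristic polynomial of $M$. Suppose
$\det\Gamma$ vanished for all $\tau$. By Eq.~(\ref{eq:rec}), a null vector of
$\Gamma$ would give a recurrence of order less than $N$ valid for all $n$. The
minimal polynomial of $\gamma$ would then be a proper factor of the
characteristic polynomial, and nonconstant because $\gamma(0)=1$. This is a
contradiction. Hence the rational function $\det\Gamma$ is nonzero for almost
every $q$. A $k$-state HMM has $\operatorname{rank}\Gamma\le k$, which proves
(i).

An $N$-state machine with the same spectrum also obeys Eq.~(\ref{eq:rec}), and so
has the same $D$. Such machines have finitely many possible graphs, and each
graph gives a polynomial map from $[0,1]^N$ to the coefficients of $D$. For such
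a map, the values taken infinitely often or on the boundary form a semialgebraic
set of dimension less than $N$~\cite{BCR98}. Because $q\mapsto D$ has rank $N$
outside a proper algebraic set, the $q$ that produce these values also form a
set of dimension less than $N$. This proves (ii), and shows that for almost
every $q$ all order-$r$ solutions lie in the open cube.

Semialgebraic cell decomposition~\cite{BCR98} says more. Apart from a set of
lower dimension, the cube splits into finitely many connected open cells, over
each of which the solutions of $D(q')=D(q)$ are finitely many analytic, algebraic
functions $q'=\psi(q)$. We call them {\em branches}. We take $q\mapsto D$ to have
rank $N$ on every cell, so that each branch is locally invertible.

In the second part, we show that only trivial branches can be affine functions
of the energies. Let $\F$ be the $(N+1)$-dimensional space of real edge flows
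conserved at each state. Closed paths define flows, and so do the probabilities
$p(e)$. Let $x_e(f)$ be the value of the flow $f$ on $e$. For shorter words put
$x_w=x_{w0}+x_{w1}=x_{0w}+x_{1w}$, and let $\lambda=\sum_ex_e$. Define $M$ for
arbitrary weights $t_e=\exp\theta_e$. Then $D$ depends only on the functional
$\theta=\sum_e\theta_ex_e\in\F^*$, and adding a multiple of $\lambda$ to $\theta$
merely rescales $z$. By the Perron--Frobenius theorem, each $\theta$ differs by a
multiple of $\lambda$ from the functional of exactly one process. That process is
the Gibbs state for $E(e)=-k_BT\theta_e$, and this identifies the open cube
analytically with $\F^*/\mathbb{R}\lambda$.

We claim the following rigidity property, which is in the spirit of Whitney's
theorem that cycles nearly determine a graph~\cite{W33}. {\em For $r\ge2$, an
invertible affine map of $\F^*$ that preserves $D$ on an open set is the identity
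or reversal.}

We need a fact about the graph. Call $\{10^{k-1},0^{k-1}1\}$ and
$\{01^{k-1},1^{k-1}0\}$ {\em twin pairs}. Twins have equal $x_w$. No other
distinct words of a common length $k\ge2$ do, and for $k\ge3$ each equation
$x_w=0$ defines a facet of the cone of nonnegative flows on the graph with edges
$\A^k$. For $k=2$ the first assertion is immediate. For $k\ge3$, take an edge
$w=aub$, with $a,b\in\A$. If the graph stays strongly connected without $w$, the
nonnegative flows avoiding $w$ form a facet on which no other edge vanishes
identically.

Otherwise $w$ is the only exit from some set $X$ of states. In- and out-degrees
are equal, so $X$ has only one entrance. Writing $\bar a=1-a$, we have
$u\bar b\in X$ and $\bar au\notin X$, so that entrance is $\bar au\bar b$. Now
view the states as the edges of the de Bruijn graph on $\A^{k-2}$. At each of its
vertices other than $u$, the incident edges lie all inside or all outside $X$.
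That graph has a Hamiltonian cycle, so it stays connected when $u$ is removed.
Hence $X$ or its complement is a single loop at $u$, which makes $w$ a twin.
Deleting $w$ and its twin leaves one loop and one strongly connected graph.
Their flows have codimension one and use every remaining edge. This establishes
the fact.

Now write the affine map as $\theta'(f)=\theta(Lf)+\beta(f)$. By analyticity it
preserves $D$ everywhere, and so preserves
\begin{equation}
\operatorname{tr}M^n=\sum_f m_f\,\zeta^{\sigma(f)}\exp\theta(f) ~.
\label{eq:trace}
\end{equation}
Here $f$ runs over the flows of closed paths of length $n$, and $m_f>0$ counts
those paths. Distinct exponentials are linearly independent. Thus $L$ permutes
these flows, preserving length and $\sigma$ modulo $3$. In particular $L$
preserves the cone of nonnegative flows and permutes the SCs, which generate its
extreme rays. It also permutes the facets. Since the least positive value of
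$x_e$ on closed paths is $1$, the map $x\mapsto x\circ L$ permutes the $x_e$.

We use induction on $r$. At $r=2$ the SCs $0$, $1$, $01$, $001$, and $011$ are a
basis of $\F$, and each is singled out by its length and its $\sigma$ modulo $3$.
So $L$ is the identity, and Eq.~(\ref{eq:trace}) gives $\beta=0$. For $r\ge3$,
observe that $M$ splits into $2\times2$ blocks, so that
\begin{equation}
\det M=\pm\prod_{u\in\A^{r-1}}(t_{0u0}\,t_{1u1}-t_{0u1}\,t_{1u0}) ~.
\end{equation}
This vanishes precisely on the hyperplanes $\theta(\kappa_u)=0$, where $\kappa_u$
is the flow with value $(-1)^{a+b}$ on $aub$ and $0$ elsewhere. The affine map
must permute these hyperplanes, and so $L\kappa_u=\pm\kappa_{u'}$ for some $u'$.
It also preserves their intersection. That intersection contains the span of the
$x_v$, $v\in\A^r$, and equals it because both have dimension $N/2+1$. This span
is the space $\F^*$ for order $r-1$, and on it Eq.~(\ref{eq:trace}) is the same
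at either order. By induction, after composing with reversal if necessary, the
map is the identity there. Hence $\beta=0$ and $x_v\circ L=x_v$ for every $v$.

Arrange the $x_{aub}$ in a $2\times2$ array for each $u$. Its entries are the
only edge functionals that are nonzero on $\kappa_u$, with opposite signs on the
two diagonals. So $x\mapsto x\circ L$ carries the array of $u'$ to that of $u$ by
a symmetry of the square. It therefore carries row and column sums to row and
column sums. For $u$ these sums are
\begin{equation}
x_{0u}~,\quad x_{1u}~,\quad x_{u0}~,\quad x_{u1} ~,
\label{eq:sums}
\end{equation}
and all such functionals are fixed. The lists for $u$ and $u'$ must then agree,
and the totals give $x_u=x_{u'}$. Thus $u$ and $u'$ are equal or are twins.

For $r>3$ twins are excluded, since $x_{110^{r-2}}$ occurs in the list of
$10^{r-2}$ but not in that of $0^{r-2}1$; the other pair is treated by exchanging
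$0$ and $1$. For $r=3$ the twins are $01$ and $10$. Reversal exchanges these
while fixing every $x_v$, so we may compose with it again. Hence $u'=u$ for all
$u$. If $u$ contains both symbols, the four sums (\ref{eq:sums}) are distinct and
the symmetry of the square is trivial. If $u$ is constant, only transposition is
also allowed, and it changes no entry. So $L$ fixes every $x_e$, and the claim is
proved.

In the third part, we show that a branch which also preserves the entropy, or
works at two temperatures, must be affine. Choose a basis $c_0,\ldots,c_N$ of
$\F$ consisting of SCs, with $c_0$ the loop at $0^r$. Let $\bm\theta$ and
$\bm\lambda$ list the values $\theta(c_i)$ and $|c_i|$, and let $\bm p$ list the
coordinates of the flow $p(e)$. The entropy rate is $h=-\bm p\cdot\bm\theta$, and
$\bm p\cdot\bm\lambda=1$. Primes will denote the same quantities at $\psi(q)$.
The entries of $\bm p$ and $\bm p'$, and the exponentials of the entries of
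$\bm\theta$ and $\bm\theta'$, are all algebraic functions of $q$.

Conservation of probability gives $\bm p\cdot d\bm\theta=0$. So $\bm p$ is the
normal to the hypersurface traced by $\bm\theta$. As this normal varies, the
entries of $\bm\theta$ are linearly independent modulo constants. Adjoin entries
$\bm y$ of $\bm\theta'$ to complete a real basis, modulo constants, for the
entries of both vectors. Then
\begin{equation}
\bm\theta'=B\bm\theta+C\bm y+\bm\beta
\end{equation}
with constant $B$, $C$, and $\bm\beta$. We now use Ax's theorem~\cite{A71}. It
states that if $k$ analytic functions are linearly independent over $\mathbb{Q}$
modulo constants, then they and their exponentials generate a field whose
transcendence degree over $\mathbb{C}$ is at least $k$ plus the rank of their
Jacobian. For $(\bm\theta,\bm y)$ that rank is $N$, while the exponentials lie in
the field of algebraic functions of $q$, which has transcendence degree $N$. The
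entries of $(\bm\theta,\bm y)$ are therefore algebraically independent over that
field.

Suppose $h'=h$ throughout a cell. Comparing coefficients in
$\bm p\cdot\bm\theta=\bm p'\cdot\bm\theta'$ gives
\begin{equation}
\bm p=B^{T}\bm p'~,\qquad C^{T}\bm p'=0~,\qquad\bm\beta\cdot\bm p'=0 ~.
\end{equation}
Both $\bm p$ and $\bm p'$ range over open subsets of the hyperplane
$\bm p\cdot\bm\lambda=1$, and so span $\F$. It follows that $C=0$,
$\bm\beta=0$, $B$ is invertible, and $B\bm\lambda=\bm\lambda$. The last relation
extends the identity $D(B\bm\theta)=D(\bm\theta)$ from the hypersurface to an open
subset of $\F^*$. By rigidity, the branch is the identity or reversal. On any
other branch, $h'-h$ is a nonzero analytic function and vanishes only on a set of
volume zero. We discard these sets and their preimages under the branches, which
also have volume zero. This proves (iii). In particular, almost every spectrum of
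order $r$ has a unique order-$r$ explanation of greatest entropy, up to reversal.

For (iv), use the coordinates $\eta_i=\theta(c_i)-|c_i|\,\theta(c_0)$,
$1\le i\le N$, on $\F^*/\mathbb{R}\lambda$. An energy that gives $\eta$ at $T_1$
gives $\alpha\eta$ at $T_2$. The $\exp\eta_i$ are $N$ algebraically independent
rational functions of $q$. Hence, in these coordinates, the exponentials of the
components of a branch are algebraic functions of the $\exp\eta_i$. So are the
entries of its Jacobian $J$, which are their logarithmic derivatives. For almost
every $\eta$, a rival energy that matches both spectra gives branches $\psi_1$
and $\psi_2$ with
\begin{equation}
\psi_2(\alpha\eta)=\alpha\,\psi_1(\eta) ~.
\label{eq:twoT}
\end{equation}
By analyticity, Eq.~(\ref{eq:twoT}) holds either on a set of volume zero or on
an open set. In the latter case $J_2(\alpha\eta)=J_1(\eta)$ there.

Let $\alpha$ be irrational. The $2N$ functions $\exp\eta_i$ and
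$\exp\alpha\eta_i$ are then algebraically independent, because distinct monomials
in them are distinct exponentials. An entry of $J_1$ is algebraic over each half
of this list, and must be constant. Thus $\psi_1$ is affine in $\eta$. Moreover,
\begin{equation}
d_1=-\bar\zeta\,t_{0^{r+1}}-\zeta\,t_{1^{r+1}}
\label{eq:d1}
\end{equation}
determines both loop probabilities, so $\theta'(c_0)=\theta(c_0)$. Together these
make $\theta'$ an invertible affine function of $\theta$ that commutes with adding
multiples of $\lambda$. Rigidity again leaves only the identity and reversal.
This proves (iv) for irrational $\alpha$.

To treat the other ratios, consider the pairs $(\alpha,\eta)$ for which some
nontrivial rival has the same $D$ at both temperatures. This set is definable
from polynomials and the real exponential. By Wilkie's theorem~\cite{W96}, every
subset of the line so definable is a finite union of points and intervals, and
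consequently a definable set of positive volume has an interior
point~\cite{D98}. The ratios whose exceptional set of $\eta$ has an interior
point form a definable subset of the line. It contains no irrational number and
is therefore finite. This completes (iv).

We now give two examples. The first is $r=3$, the order that
Refs.~\cite{VCC02,VCC13} treat numerically. Here one spectrum determines the
process up to reversal whenever $\det\Gamma\ne0$. The CFs with $n\le3$ give all
probabilities of length three through linear equations~\cite{VCC13}.
Equation~(\ref{eq:rec}) gives $D$, and Eq.~(\ref{eq:d1}) then gives $p(0000)$ and
$p(1111)$. The cycle expansion gives $d_2=t_{0000}t_{1111}-t_{0101}t_{1010}$, and
so the product $P=p(0101)\,p(1010)$ is
\begin{equation}
P=p(010)\,p(101)\,(t_{0000}t_{1111}-d_2) ~.
\end{equation}
Next, $Q_s(4)$ is the total probability of the six words with two $1$s.
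Conservation of probability gives
\begin{align*}
p(0011)&=p(011)-p(101)+p(1010)~,\\
p(1100)&=p(011)-p(101)+p(0101)~,\\
p(0110)&=p(011)-p(111)+p(1111)~,\\
p(1001)&=p(001)-p(000)+p(0000)~.
\end{align*}
The sum $S=p(0101)+p(1010)$ therefore satisfies
\begin{align}
2S={}&Q_s(4)-3p(011)+2p(101)-p(001)\nonumber\\
 &+p(000)+p(111)-p(0000)-p(1111) ~.
\end{align}
Hence $p(0101)$ and $p(1010)$ are the two numbers $(S\pm\sqrt{S^2-4P})/2$. We now
know one entry, and all the row and column sums, of each array $p(aub)$. This
fixes all sixteen probabilities. The choice of sign is exactly reversal.

The second example shows that the bound on memory cannot be dropped. Take
{\em any} $q\in(0,1)^N$, now with $r\ge2$, and consider the eight words
\begin{equation}
W_y=0^r\,y\,1^r~,\qquad y\in\{01,10\}^3 ~.
\end{equation}
Every nonempty proper prefix of such a word has $\sigma<0$, and every nonempty
proper suffix has $\sigma>0$. So two occurrences never overlap, and changing the
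{\em core} $y$ of one neither creates nor destroys another. Put
$\rho=\sum_yp(W_y)$ and $\nu(y)=p(W_y)/\rho$. Let $\chi(y)$ be $+1$ or $-1$
according as an even or odd number of the three pairs in $y$ equal $10$, and let
$\nu_\delta=\nu+\delta\chi$ with $|\delta|<\min\nu$. Multiply the Gibbs weight of
a sequence by $\nu_\delta(y)/\nu(y)$ for each occurrence of $W_y$. This defines a
Markov process of order at most $2r+5$.

To find its spectrum, work on a long ring of symbols. Fix the positions of the
occurrences and all symbols outside their cores. The total weight of this
configuration does not depend on $\delta$, since $\nu_\delta$ sums to one. Given
it, the cores are independent with distribution $\nu_\delta$, because each is
flanked by $r$ fixed symbols on both sides. The window of $n$ symbols in
Eq.~(\ref{eq:gamma}) has two ends, and so splits at most two of the three pairs
in any core. An unsplit pair adds nothing to $\sigma$ in either order, while
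exchanging its symbols changes the sign of $\chi$. Thus $\delta$ drops out of the
average phase of every core. Letting the ring grow, we find that no $\gamma(n)$
depends on $\delta$.

The processes are nevertheless distinct, since $W_y$ has probability
$\rho\,\nu_\delta(y)$. Their entropy rates exceed the original one by
$\rho\,[H(\nu_\delta)-H(\nu)]$, where $H$ is the Shannon entropy. This is strictly
concave in $\delta$, and so not constant. The degeneracy of Ref.~\cite{RC21}
therefore occurs for every stacking with finite memory and no forbidden
transitions. A memory length inferred from diffraction is a lower bound on that
of the specimen. Starting from order two, the construction also shows that
``almost every'' cannot be removed from (ii) when $r\ge9$.

For a typical process of order $r$, our results may be compared as follows:
\begin{center}
\begin{tabular}{lll}
Data & Models & Ambiguity\\
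\hline
Spectrum ($r=3$) & order $3$ & reversal\\
Spectrum & $\le2^r$ states & finite\\
Spectrum and $h$ & order $r$ & reversal\\
Two temperatures & order $r$ & reversal\\
Spectrum & order $2r+5$ & continuum
\end{tabular}
\end{center}

In conclusion, pair correlations between MLs generically constrain every
parameter of a Markov stacking process, however long its memory. They fix the
smallest possible number of states and leave finitely many $\epsilon$-machines of
that size. At the minimal order, the entropy rate or a second temperature removes
all ambiguity except reversal. At roughly twice that order, the spectrum no
longer determines even the entropy rate.

We have not proved that a single spectrum leaves only reversal when $r\ge4$.
That question remains open, as does the exact order between $r$ and $2r+5$ at
which continuous families first appear. Our proofs use exact CFs up to $n=2N-1$,
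about four times the range used in Ref.~\cite{VCC02}, and make no claim about
that smaller system of equations. We have not reanalyzed measured spectra. Doing
so will require bounds on how experimental error propagates through
Eq.~(\ref{eq:rec}), which may be poorly conditioned at large $r$.

\end{document}
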